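\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TCR}{TCR}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\id}{\mathrm{id}}
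\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\title[Twisted spherical group rings]{Real Topological Cyclic Homology of\\ Twisted Spherical Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spherical fibration $\xi$ over a connected space $X$ twists the anti-involution of $\Sph[\Omega X]$. We identify the real topological Hochschild homology of the twisted ring, for each finite subgroup of $O(2)$, with a Thom spectrum over the free loop space. We prove that it satisfies the Segal conjecture when $X$ is finite dimensional, with no condition on the fundamental group. We compute the equivariant homotopy type of the real topological cyclic homology at every odd prime. At the prime $2$ the restriction maps need not split. There we compute the geometric fixed points, and we show that the real topological cyclic homology is $2$-adically cofree for finite dimensional $X$. In that case the Tate construction of the twisted involution on $\TC(\Sph[\Omega X];2)$ is the $2$-completion of $X^\xi\wedge(\Sph\vee\RP^\infty_{-1})$.
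\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper studies the real topological cyclic homology of a spherical group ring $\Sph[\Gamma]$ whose anti-involution is twisted by a spherical fibration $\xi$ over $X=B\Gamma$. Informally, the anti-involution sends a loop to its inverse multiplied by the monodromy of $\xi$. The result is a genuine spectrum for the group $G=\Gal(\mathbb{C}/\mathbb{R})$. H{\o}genhaven \cite{Ho} treated the untwisted anti-involution $g\mapsto g^{-1}$, extending the calculation of B\"okstedt--Hsiang--Madsen \cite{BHM}, and pointed out that applications to manifolds require more general anti-involutions.

The twisted anti-involutions are the ones that manifolds provide. Vogell \cite{Vo} related the involution on pseudo-isotopy spaces to involutions on the algebraic $K$-theory of spaces which depend on a spherical fibration. Weiss and Williams \cite{WW} describe automorphism spaces of manifolds, in a range, by means of a map from $L$-theory to the Tate construction of such an involution. To approach this by trace methods, one would like to know the Tate construction of the corresponding involution on topological cyclic homology. We compute it for every finite dimensional $X$ and every $\xi$.

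The closest earlier results are the following. Kro \cite{Kro} realized the twist by a vector bundle as an anti-involution of an orthogonal ring spectrum, using operads. Horev--Klang--Zou \cite{HKZ} described the real topological Hochschild homology of Thom spectra as $G$-spectra. Dotto--Moi--Patchkoria \cite{DMP} gave a general formula for the geometric fixed points of real topological cyclic homology and evaluated it for untwisted monoid rings. Carlsson \cite{Ca91} proved the Segal conjecture for untwisted free loop spaces of simply connected finite complexes.

In Section 1 we construct a ring spectrum with anti-involution $A_\xi$ whose underlying ring spectrum is equivalent to $\Sph[\Gamma]$. In Section 2 we identify $\THR(A_\xi)$ and prove the Segal conjecture for it, by approximating the free loop space with covering spaces of finite powers of $X$. Section 3 contains the calculations of $\TCR(A_\xi;p)$. The appendix collects the facts about cofree spectra that we use.

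We now state the results. Let $X$ be a connected CW complex, let $\Gamma$ be its Kan loop group, and let $\xi$ be a stable spherical fibration of rank zero over $X$, with Thom spectrum $X^\xi$. The group $O(2)$ acts on $LX=\Map(\T,X)$ through the circle $\T$. Divide the circle into $2n$ edges at the $2n$th roots of unity, and let $\zeta_n$ be the $D_n$-equivariant spherical fibration over $LX$ whose fiber at $\gamma$ is
\[
\bigwedge_{v\text{ vertex}}\xi_{\gamma(v)}\ \wedge\bigwedge_{e\text{ midpoint of an edge}}\xi^{-1}_{\gamma(e)} .
\]

\begin{bigthm}\label{thmA}
For every $n\geq1$ there is an equivalence of genuine $D_n$-spectra
\[
\THR(A_\xi)\simeq (LX)^{\zeta_n}.
\]
If $X$ is homotopy equivalent to a finite dimensional CW complex, then
\[
\THR(A_\xi)^K\to\THR(A_\xi)^{hK}
\]
is a $p$-adic equivalence for every prime $p$ and every finite $p$-subgroup $K\leq O(2)$.
\end{bigthm}

Write $LX=L_+X\amalg L_-X$, where $L_+X$ consists of the loops along which $\xi$ is orientable. For $p$ odd, the $p$th power map $\Delta_p$ preserves both parts. Let $\sigma$ be the sign representation of $G$, and let $P_\pm$ be the homotopy pullback of
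\[
\Sigma^\infty_G (L_\pm X)_+\xrightarrow{\ \id-\Delta_p\ }\Sigma^\infty_G(L_\pm X)_+\xleftarrow{\ \trf\ }\Sigma^\sigma S(\mathbb{C}^\infty)_+\wedge_\T\Sigma^\infty_{O(2)}(L_\pm X)_+ .
\]

\begin{bigthm}\label{thmB}
Let $p$ be an odd prime. After $p$-completion there is an equivalence of $G$-spectra
\[
\TCR(A_\xi;p)\simeq(\widetilde EG\wedge X^\xi)\vee(EG_+\wedge P_+)\vee(EG_+\wedge S^{1-\sigma}\wedge P_-).
\]
\end{bigthm}

The calculation in \cite{Ho} rests on an equivariant splitting of the restriction maps. At the prime $2$ such a splitting need not exist in the twisted case. It fails already for the normal fibration of $\RP^2$; see Proposition \ref{nosplit}. The next theorem is proved without one. We write $\RP^\infty_{-1}$ for the fiber of the transfer $\Sigma^\infty\RP^\infty_+\to\Sph$.

\begin{bigthm}\label{thmC}
\emph{(i)} There is an equivalence of spectra
\[
\Phi^G\TCR(A_\xi;2)\simeq X^\xi\wedge(\Sph\vee\RP^\infty_{-1}).
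\]
\emph{(ii)} If $X$ is homotopy equivalent to a finite dimensional CW complex, then
\[
\TCR(A_\xi;2)\to F(EG_+,\TCR(A_\xi;2))
\]
is a $2$-adic equivalence of $G$-spectra. For the involution twisted by $\xi$ we therefore have
\[
\TC(\Sph[\Gamma];2)^{tG}\simeq\big(X^\xi\wedge(\Sph\vee\RP^\infty_{-1})\big)^\wedge_2 .
\]
\end{bigthm}

Part (ii) applies to every compact connected manifold with every spherical fibration, and to every discrete group of finite cohomological dimension. It says that, after $2$-completion, the genuine $G$-spectrum is determined by the coherent involution on $\TC$, and that the cofiber of the norm map $\TC_{hG}\to\TC^{hG}$ is a homology theory in $(X,\xi)$. It is false for $X=\RP^\infty$; see Remark \ref{sharp}.

For trivial $\xi$, the first assertion of Theorem \ref{thmA} and Theorem \ref{thmB} follow from \cite{Ho} and \cite{DMP}, and Theorem \ref{thmC}(i) is in \cite{DMP}. The answer in Theorem \ref{thmC}(i) is the one suggested by the hyperquadratic $L$-theory of \cite{WW}, in view of the comparison with $\TCR$ announced by Harpaz--Nikolaus--Shah (see the introductions of \cite{DMP,QS}). We do not use that comparison. If $\xi$ is trivial and $X$ is finite and simply connected, Theorem \ref{thmC}(ii) can be deduced by combining \cite{Ca91}, \cite{Ho} and \cite{DMP}. To our knowledge, it and the second assertion of Theorem \ref{thmA} are new for general fundamental groups even without a twist.

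Three limitations should be noted. The equivalence of Theorem \ref{thmA} is constructed for each $n$ separately. At the prime $2$ we do not obtain a closed formula for the involution on $\TC$ itself. Finally, we assume that $\Gamma$ has no elements of order two. This is no restriction on $X$, but it leaves out the additional fixed points of inversion which are allowed in \cite{Ho}.

\medskip
Throughout, $G=\{1,\omega\}$ and $O(2)=\T\rtimes G$. We write $C_n\leq\T$ for the subgroup of order $n$ and $D_n=C_n\rtimes G$. Spaces are compactly generated weak Hausdorff, spectra are orthogonal spectra, and equivariant spectra are genuine. Smash products, norms, fixed points and geometric fixed points $\Phi^K$ are derived. We use the standard facts that norms are monoidal, commute with geometric realizations and preserve equivalences between flat spectra, and that the geometric fixed points of an indexed smash product are computed by the diagonal \cite{HHR,BDS}. We abbreviate $N=N_e^G$.

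For a ring spectrum with anti-involution $(A,w)$, the $O(2)$-spectrum $\THR(A)$ is the realization of the dihedral nerve of a flat replacement. The $G$-spectrum $\TCR(A;p)$ is the homotopy equalizer of the identity and the Frobenius $F$ on $\holim_R\THR(A)^{C_{p^n}}$. These are the definitions of \cite[\S1]{DMP}, which agree with those of \cite{Ho} by \cite{DMPR,DMPSW}. The $G$-spectrum $A$ is a left and a right $NA$-module by
\[
(x\wedge y)z=xzw(y),\qquad z(x\wedge y)=w(x)zy .
\]

\section{Twisted spherical group rings}

\subsection{Local systems}
Let $\Gamma$ be the realization of a simplicial group without elements of order two, such as a Kan loop group. Put $X=B\Gamma$ and $\Lambda=\Sph[\Gamma]$. We identify left $\Lambda$-modules with local systems of spectra on $X$, and we convert right modules into left modules by inversion in $\Gamma$. The smash product of local systems is formed fiberwise, so that $P\wedge_\Lambda P'\simeq(P\wedge P')_{h\Gamma}$. In the same way, $\Lambda\wedge\Lambda$-modules are local systems on $X\times X$. If $\Delta_!$ denotes induction along the diagonal of $\Gamma$, then the bimodule $\Lambda$ is $\Delta_!\Sph$, and
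\begin{equation}\label{projection}
\Delta_!P\wedge\pr_i^*P'\simeq\Delta_!(P\wedge P'),\qquad i=1,2.
\end{equation}

A spherical fibration of rank zero is a local system $\xi$ whose underlying spectrum is equivalent to $\Sph$. Its Thom spectrum is $X^\xi=\xi_{h\Gamma}$, and its orientation character is denoted $w_1\colon\pi_1X\to\{\pm1\}$. We represent $\xi$ and its inverse $\xi^{-1}$ by flat spectra with $\Gamma$-action. Define
\[
M=(\Gamma\times\Gamma)_+\wedge_\Gamma(E\Gamma_+\wedge\xi),
\]
where $\Gamma$ is embedded diagonally and $G$ interchanges the two factors of $\Gamma\times\Gamma$. This is a left $N\Lambda$-module in $G$-spectra. It is the module underlying the visible Poincar\'e structure associated with $\xi$; see \cite{WW,CDH}.

We write $a\cdot m$ and $b\circ m$ for the first and second actions of $\Lambda$ on $M$. For a right $\Lambda$-module $P$, the smash product over the second action is
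\begin{equation}\label{tensorM}
P\wedge_\Lambda M\simeq P\wedge\xi .
\end{equation}
As $\Gamma$ acts freely on $E\Gamma$, the $G$-fixed points of $(\Gamma\times\Gamma)\times_\Gamma E\Gamma$ are $\Gamma\times_\Gamma E\Gamma$. Hence there is an equivalence of left $\Lambda$-modules
\begin{equation}\label{phiM}
\Phi^GM\simeq\xi .
\end{equation}
In particular, $M$ is a connective $G$-spectrum.

\subsection{The anti-involution}
Choose an equivalence of $N\Lambda$-modules $M\to M'$ with $M'$ a $G$-$\Omega$-spectrum. An equivalence of underlying spectra $\Sph\simeq\xi$, together with the base point of $E\Gamma$, gives a $G$-equivariant homotopy class $\Sph\to M$. We represent it by a $G$-fixed point $q\in M'(0)$. Both $a\mapsto a\cdot q$ and $b\mapsto b\circ q$ are equivalences of underlying spectra $\Lambda\to M'$.

The following definition is a version, with Moore paths, of the familiar device of making a duality strict by recording a morphism together with its adjoint. We suppress the shuffle isomorphisms of the indexing vector spaces.

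\begin{definition}
For an inner product space $U$, let $A_\xi(U)$ be the space of triples $(a,b,\gamma)$, where $a,b\in\Lambda(U)$ and $\gamma$ is a Moore path in $M'(U)$ from $a\cdot q$ to $b\circ q$. The triples $(*,*,\gamma)$ with $\gamma$ constant, of any length, are collapsed to the base point. Put
\[
(a,b,\gamma)(a',b',\gamma')=\big(aa',\,b'b,\,(a\cdot\gamma')*(b'\circ\gamma)\big),\qquad
w(a,b,\gamma)=(b,a,\omega\bar\gamma).
\]
Here $*$ is concatenation from left to right and $\bar\gamma$ is the reversed path. The unit is $(1,1,q)$, with the path of length zero.
\end{definition}

The two paths in the product can be concatenated because the two actions commute. Both bracketings of a triple product have the path
\[
(aa'\cdot\gamma'')*(a\cdot(b''\circ\gamma'))*(b''b'\circ\gamma),
\]
so the product is associative. The identities $\omega(a\cdot m)=a\circ\omega m$ and $\omega q=q$ show that $w$ is well defined, that $w^2=\id$, and that $w(xx')=w(x')w(x)$. Thus $A=A_\xi$ is an orthogonal ring spectrum with anti-involution, and $\pi(a,b,\gamma)=a$ defines a ring map $\pi\colon A\to\Lambda$. Our results hold for all choices made in this construction.

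\begin{prop}\label{module}
The map $\pi$ is an equivalence of ring spectra. If $NA$ acts on $M$ through $N\pi$, then $A$ and $M$ are equivalent as left $NA$-modules in $G$-spectra.
\end{prop}

\begin{proof}
Let $A'$ be the pullback of
\[
\Lambda\times\Lambda\longrightarrow M'\times M'\longleftarrow(M')^{[0,1]},
\]
where the first map is $(a,b)\mapsto(a\cdot q,b\circ q)$. The group $G$ interchanges the factors and reverses the interval, in addition to acting on $M'$. Rescaling paths to length one is a $G$-homotopy equivalence $A\to A'$, since lengths can be interpolated linearly.

The first map in the diagram is coinduced from the equivalence $a\mapsto a\cdot q$, so it is a $G$-equivalence. The second is a level fibration. It follows that $A'\to(M')^{[0,1]}$ is a $G$-equivalence. So is the map $A\to M'$ which evaluates a path at its midpoint. Non-equivariantly, this map is homotopic to $x\mapsto\pi(x)\cdot q$. Hence $\pi$ is an equivalence.

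Let $A^\bullet$ be defined like $A$, but with a marked point in the domain of each Moore path. If $z=(a,b,\gamma)$, then the path of $xzw(y)$ is a concatenation of three paths, of which the middle one is $\pi(x)\cdot(\pi(y)\circ\gamma)$. By carrying the marked point to this middle part, we make $A^\bullet$ a left $NA$-module. Forgetting the marked point and evaluating at it are maps of $NA$-modules
\[
A\longleftarrow A^\bullet\longrightarrow M'.
\]
The first is a $G$-homotopy equivalence, with inverse given by marking the midpoint. The second is then a $G$-equivalence by the previous paragraph.
\end{proof}

From now on we replace $A$ by a flat ring spectrum with anti-involution \cite[Appendix A]{DMPR}, and we identify $A$-modules with $\Lambda$-modules through $\pi$. For $g\in\pi_1X$ we have $g\cdot(g\circ q)=w_1(g)q$ in $\pi_0M$. Hence the anti-involution of $\pi_0A=\Z[\pi_1X]$ is
\begin{equation}\label{pizero}
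w(g)=w_1(g)g^{-1}.
\end{equation}

\begin{remark}\label{untwisted}
Suppose $\xi=\Sph$ with trivial action, and let $G$ act on $\Gamma$ by inversion. Since $\Gamma^G=\{1\}$, the map $M\to\Sigma^\infty\Gamma_+$ given by $(g,h)\mapsto gh^{-1}$ is a $G$-equivalence. Take $M'$ to be a fibrant replacement of its target. Then $g\mapsto(g,g^{-1},g)$, with a path of length zero, is an equivalence from the ring spectrum with anti-involution studied in \cite{Ho} to $A_\xi$. Moreover, inversion induces a $G$-action on $B\Gamma$ with fixed points $B(*,\Gamma,\Gamma^G)\simeq B\Gamma$. So the $G$-space $B\Gamma$ of \cite{Ho} is equivalent to $X$ with trivial action.
\end{remark}

Let $W$ be the underlying spectrum of $A$ with the two commuting right actions $z(x\wedge y)=w(x)zy$. For a left $A$-module $P$, the smash product $W\wedge_AP$ over the second action is $P$, made into a right module by means of $w$.

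\begin{lemma}\label{edge}
There is an equivalence $W\simeq\Delta_!\xi^{-1}$ of local systems on $X\times X$.
\end{lemma}

\begin{proof}
Form $W\wedge_AA$ over the second right action on $W$ and the second left action $y\circ z'=z'w(y)$ on $A$. The map $z\wedge z'\mapsto z'w(z)$ is an equivalence from this smash product to $A$. It takes the two remaining actions to left and right multiplication. By Proposition \ref{module} and \eqref{tensorM}, this says that $W\wedge\pr_2^*\xi\simeq\Delta_!\Sph$. Now apply \eqref{projection}.
\end{proof}

\section{Real topological Hochschild homology}

We write $T=\THR(A)$. In this section we fix $n\geq1$ and put $D=D_n$.

\subsection{The Thom spectrum}
Let $\cV\subset\T$ be the set of $2n$th roots of unity. Let $\cE$ be the set of midpoints of the $2n$ edges between them, and put $J=\cV\amalg\cE$. The points of $J$ divide the circle into a set $\cH$ of $4n$ half-edges, each of which we orient from its end in $\cE$ to its end in $\cV$. The group $D$ acts freely on $\cE$ and on $\cH$, and it preserves these orientations.

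Put $\xi_j=\xi$ for $j\in\cV$ and $\xi_j=\xi^{-1}$ for $j\in\cE$. The group $\Gamma^J\rtimes D$ acts on
\[
\zeta=\zeta_n=\bigwedge_{j\in J}\xi_j ,
\]
with $D$ permuting the factors. Given a $D$-CW complex $Y$ and a $D$-map $Y\to X^J$, let $\widetilde Y\to Y$ be the pullback of the principal bundle $(E\Gamma)^J\to X^J$, and define the $D$-spectrum
\[
Y^\zeta=\widetilde Y_+\wedge_{\Gamma^J}\zeta .
\]
We extend this to all $D$-spaces over $X^J$ by CW approximation. The free loop space maps to $X^J$ by evaluation.

\begin{lemma}\label{thom}
\emph{(i)} The skeleta of $Y$ filter $Y^\zeta$, and each $k$-cell of type $D/K$ contributes a wedge summand $D/K_+\wedge S^k$ to the $k$th quotient.

\emph{(ii)} For $K\leq D$, the spectrum $\Phi^K(Y^\zeta)$ is naturally the Thom spectrum of the rank zero spherical fibration $\bigwedge_{j\in J/K}\xi_j$, pulled back along $Y^K\to(X^J)^K=X^{J/K}$.
\end{lemma}

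\begin{proof}
The $K$-fixed points of $(E\Gamma)^J\to X^J$ form the principal bundle $(E\Gamma)^{J/K}\to X^{J/K}$. The characteristic map of a cell of type $D/K$ therefore lifts to these fixed points. So the cell contributes $D_+\wedge_K(S^k\wedge\zeta)$, with $K$ acting on $\zeta$ only by permutations. Since each $\xi_j$ is flat and equivalent to $\Sph$, this $K$-spectrum $\zeta$ is equivalent to the sphere spectrum. This proves (i).

By (i), the cells outside $Y^K$ do not contribute to $\Phi^K$. Over $Y^K$ the bundle $\widetilde Y$ is induced from the principal $\Gamma^{J/K}$-bundle $\widetilde Y^K$. The diagonal identifies $\Phi^K\zeta$ with $\bigwedge_{j\in J/K}\xi_j$, equivariantly for $\Gamma^{J/K}$. This proves (ii).
\end{proof}

\begin{theorem}\label{THR}
There is an equivalence of $D$-spectra $T\simeq(LX)^\zeta$.
\end{theorem}

\begin{proof}
Let $G'\leq D$ be the stabilizer of the vertex $e^{\pi i/n}$, so that $\cV\cong D/G\amalg D/G'$. We use the multiplicative double coset formula of Angelini-Knoll--Gerhardt--Hill \cite{AGH}:
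\[
T\simeq N_G^DA\wedge_{N_e^DA}N_{G'}^DA .
\]
It can also be read off from the subdivided dihedral nerve \cite[\S1.2]{DMP}. The first factor is the norm of the right $NA$-module $A$. The second is the norm of the left $NA$-module $A$, with $G$ identified with $G'$.

The right module structure is the left one restricted along $Nw$. Thus the right module $A$ is $NW\wedge_{NA}A$, where the last $A$ is the left module. Substituting this in the first factor gives
\[
T\simeq\Big(\bigwedge_{\cE}W\Big)\wedge_{\bigwedge_{\cH}A}\Big(\bigwedge_{\cV}A\Big).
\]
Here each half-edge joins one of the two right actions on the copy of $W$ at one of its ends to one of the two left actions on the copy of $A$ at its other end. The stabilizer of a vertex acts on the corresponding copy of $A$ by $w$.

By Proposition \ref{module} and Lemma \ref{edge}, we may replace the rings at the half-edges by $\Lambda$, the modules at the vertices by $M$, and the modules at the edges by $(E\Gamma_+\wedge\xi^{-1})\wedge_\Gamma(\Gamma\times\Gamma)_+$. We compute the relative smash product by the two-sided bar construction. Write $C=B(\Gamma,\Gamma,\Gamma)$. Reordering the smash factors identifies the result with
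\[
\big((E\Gamma)^J\times C^{\cH}\big)_+\wedge_{\Gamma^J}\zeta=Y^\zeta,
\qquad Y=\big((E\Gamma)^J\times C^{\cH}\big)/\Gamma^J .
\]
The groups at the two ends of a half-edge act on the corresponding copy of $C$ from the two sides.

The ends of the half-edges define a $D$-map $X^J\to(X\times X)^{\cH}$. The space $Y$ is the pullback along this map of the $\cH$-th power of the fibration
\[
(E\Gamma\times E\Gamma\times C)/(\Gamma\times\Gamma)\longrightarrow X\times X .
\]
The multiplication $C\to\Gamma$ is a $\Gamma\times\Gamma$-map and a homotopy equivalence. Hence this fibration is a fibrant replacement of the diagonal, and it is fiber homotopy equivalent to $X^{[0,1]}\to X\times X$. Taking $\cH$-th powers gives a $D$-equivariant fiber homotopy equivalence. The pullback of $(X^{[0,1]})^{\cH}$ to $X^J$ is $LX$. So $Y$ and $LX$ are $D$-equivalent over $X^J$.
\end{proof}

\subsection{The Segal conjecture}
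Suppose now that $B\Gamma$ has the homotopy type of a finite dimensional CW complex. In this subsection we let $X$ denote the realization of a finite dimensional simplicial set with a homotopy equivalence to $B\Gamma$. This does not change the $D$-homotopy type of $(LX)^\zeta$.

We cut arcs out of the circle to obtain a cubical diagram, as is common in Goodwillie calculus \cite{Go}. The point is to remember the homotopy class of the loop on each removed arc. This retains finite dimensionality, and it makes the approximation converge for any fundamental group.

Let $\Pi$ be the space of homotopy classes of paths in $X$ relative to their endpoints, topologized as a covering space of $X\times X$. The map $X^{[0,1]}\to\Pi$ is a fibration whose fibers are non-empty and path connected.

Choose pairwise disjoint closed arcs $I_0,I_1,\dots$ in the interior of one half-edge. Let $\cU_i$ be the set of $D$-translates of the interior of $I_i$, oriented like the half-edges containing them. The group $D$ acts freely on $\cU_i$. For a finite set $S$ of non-negative integers, let $U_S\subset\T$ be the union of the arcs in the sets $\cU_i$ with $i\in S$.

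\begin{definition}
Let $Y(S)$ be the $D$-space whose points consist of a map $\T\setminus U_S\to X$ and, for each arc of $U_S$, a homotopy class of extensions over that arc. It is the pullback of a power of $\Pi\to X\times X$ to $\Map(\T\setminus U_S,X)$.
\end{definition}

We have $Y(\emptyset)=LX$, and there are compatible $D$-maps $Y(S)\to Y(S')$ for $S\subset S'$. No arc meets $J$, so this is a diagram of $D$-spaces over $X^J$. In particular, the Thom spectra $Y(S)^\zeta$ are defined.

\begin{lemma}\label{findim}
If $S$ is non-empty, then $Y(S)$ is $D$-homotopy equivalent to a finite dimensional $D$-CW complex.
\end{lemma}

\begin{proof}
The space $\T\setminus U_S$ is a finite disjoint union of closed arcs. It retracts equivariantly onto the finite $D$-set $Z$ of their midpoints. So the subspace $X^Z$ of locally constant maps is an equivariant deformation retract of $\Map(\T\setminus U_S,X)$. The deformation lifts uniquely, hence equivariantly, to the covering space $Y(S)$.

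Thus $Y(S)$ is $D$-homotopy equivalent to a covering space of $X^Z$ with a compatible $D$-action. Since $X^Z$ is the realization of a finite dimensional simplicial $D$-set, so is this covering space.
\end{proof}

Put $[m]=\{0,\dots,m\}$ and
\[
T_m=\holim_{\emptyset\neq S\subset[m]}Y(S)^\zeta .
\]
These $D$-spectra form a tower under $(LX)^\zeta$.

\begin{lemma}\label{converge}
The map $(LX)^\zeta\to\holim_mT_m$ is an equivalence of $D$-spectra.
\end{lemma}

\begin{proof}
The fiber $F_m$ of $(LX)^\zeta\to T_m$ is the total fiber of the cube $S\mapsto Y(S)^\zeta$, where $S\subset[m]$. Fix $K\leq D$ and let $B=Y([m])^K$.

The map $Y(S)\to Y([m])$ is pulled back from a power of $X^{[0,1]}\to\Pi$, with one factor for each arc in $\cU_i$ with $i\in[m]\setminus S$. The group $K$ permutes these arcs freely. Hence $Y(S)^K\to B$ is a fibration, and its fiber over $b$ is
\[
\prod_{i\in[m]\setminus S}Z_i(b).
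\]
Here $Z_i(b)$ is a product of fibers of $X^{[0,1]}\to\Pi$, indexed by $\cU_i/K$. In particular, $Z_i(b)$ is non-empty and path connected. The maps in the cube restrict on fibers to the projections.

By Lemma \ref{thom}(ii), the spectra $\Phi^K(Y(S)^\zeta)$ are the Thom spectra of the pullbacks of one rank zero spherical fibration $\eta$ over $B$. Total fibers of finite cubes of spectra commute with geometric fixed points and with homotopy colimits. We conclude that
\[
\Phi^KF_m\simeq\hocolim_{b\in B}\ \eta_b\wedge\bigwedge_{i=0}^m\fib\big(\Sigma^\infty Z_i(b)_+\to\Sph\big).
\]
Each of the $m+1$ fibers on the right has no homotopy below degree $1$. So $\Phi^KF_m$ has no homotopy in degrees $\leq m$, for any $K\leq D$. By isotropy separation and induction on $K$, the same is true of $(F_m)^K$. Hence $\holim_mF_m$ is contractible.
\end{proof}

The term \emph{$p$-adically cofree} is defined in the appendix.

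\begin{theorem}\label{segal}
Suppose that $X$ is homotopy equivalent to a finite dimensional CW complex. For every prime $p$ and every finite $p$-subgroup $K\leq O(2)$, the $K$-spectrum $T$ is $p$-adically cofree.
\end{theorem}

\begin{proof}
After conjugation we may assume that $K\leq D_n$ for some $n$. Let $S$ be non-empty. By Lemmas \ref{findim} and \ref{thom}(i), the $K$-spectrum $Y(S)^\zeta$ has a finite filtration whose quotients are suspensions of wedges of orbits $K/H_+$. These wedges may be infinite, but they are $p$-adically cofree by Lemma \ref{wedge}. Hence so is $Y(S)^\zeta$.

The property passes to homotopy limits. It therefore holds for each $T_m$, and then for $T$ by Lemma \ref{converge} and Theorem \ref{THR}.
\end{proof}

Theorems \ref{THR} and \ref{segal} together prove Theorem \ref{thmA}.

\section{Real topological cyclic homology}

\subsection{Geometric fixed points}
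Let $L=\Phi^GA$. It is a left module over $\Phi^GNA\simeq A$, and we write $L^r$ for the right module obtained from it by means of $w$. Consider the $G$-spectrum
\[
Q=NL^r\wedge_{NA}A .
\]
There are two canonical equivalences
\[
\alpha\colon Q^e\longrightarrow L^r\wedge_AL,\qquad\beta\colon\Phi^GQ\longrightarrow L^r\wedge_AL ,
\]
where $Q^e$ is the underlying spectrum. The first is $y\wedge y'\wedge z\mapsto y\wedge zy'$, and the second is given by the diagonal. We use the following result.

\begin{theorem}[{\cite[Theorem A]{DMP}}]\label{DMP}
Let $A$ be any ring spectrum with anti-involution such that $A^e$ and $A^G$ are bounded below. For $p$ odd, $\Phi^G\TCR(A;p)\simeq L^r\wedge_AL$. The spectrum $\Phi^G\TCR(A;2)$ is the homotopy equalizer of the two composites
\[
Q^G\longrightarrow Q^e\xrightarrow{\ \alpha\ }L^r\wedge_AL,\qquad
Q^G\longrightarrow\Phi^GQ\xrightarrow{\ \beta\ }L^r\wedge_AL .
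\]
\end{theorem}

In \cite{DMP} the spectrum $Q$ is written as $A\wedge_{NA}NL$. Reversing the bar construction and applying $w$ identifies the two expressions. This may change $\alpha$ or $\beta$ by the flip of $L^r\wedge_AL$. The homotopy equalizer is unaffected, because $\alpha$ takes the action of $\omega$ on $Q^e$ to the flip, and $Q^G\to Q^e$ is invariant under that action.

\begin{theorem}\label{geometric}
For $A=A_\xi$ there are equivalences
\[
\Phi^G\TCR(A;p)\simeq
\begin{cases}
X^\xi&\text{if $p$ is odd,}\\
X^\xi\wedge(\Sph\vee\RP^\infty_{-1})&\text{if $p=2$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
By Proposition \ref{module} and \eqref{phiM}, the $G$-spectrum $A$ is connective and $L\simeq\xi$. Let $\lambda$ be the local system corresponding to $L^r$. Since the left $NA$-module $A$ is induced from $\xi$, we have
\[
Q\simeq(N\lambda\wedge\xi)_{h\Gamma},\qquad L^r\wedge_AL\simeq(\lambda\wedge\xi)_{h\Gamma},
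\]
where $G$ acts trivially on $\xi$. Under these equivalences, $\beta$ is induced by the diagonal $\Phi^GN\lambda\simeq\lambda$. The map $\alpha$ is induced by $\id_\lambda\wedge\varepsilon$, where $\varepsilon$ is the equivalence of left modules
\[
\varepsilon\colon\lambda\wedge\xi\simeq L^r\wedge_AA\longrightarrow L\simeq\xi,\qquad y'\wedge z\mapsto zy'.
\]
Here the smash product is over the second left action on $A$, and we have used \eqref{tensorM}.

As $\xi$ is invertible, $\varepsilon\simeq u\wedge\id_\xi$ for an equivalence of local systems $u\colon\lambda\to\Sph$. We use $u\wedge\id_\xi$ to identify $L^r\wedge_AL$ with $X^\xi$. This settles the case of odd $p$.

We use $Nu\wedge\id_\xi$ to identify $Q$ with the $G$-spectrum obtained from $X^\xi$ by giving it the trivial action. This identification is $u\wedge u\wedge\id_\xi$ on underlying spectra and $u\wedge\id_\xi$ on geometric fixed points. It therefore turns both $\alpha$ and $\beta$ into the identity of $X^\xi$.

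The tom Dieck splitting now gives $Q^G\simeq X^\xi\vee(X^\xi\wedge\RP^\infty_+)$. The two maps of Theorem \ref{DMP} are $(\id,\id\wedge\trf)$ and $(\id,0)$. The fiber of their difference is $X^\xi\vee(X^\xi\wedge\RP^\infty_{-1})$.
\end{proof}

\subsection{Odd primes}
Let $p$ be odd. In this subsection we write $\TC$ for the $p$-completion of $\TC(\Lambda;p)$. It carries the involution $\omega_0$ coming from inversion in $\Gamma$, and the involution $\omega_\xi$ coming from $A_\xi$. We regard both as maps in the stable homotopy category.

The decomposition $LX=L_+X\amalg L_-X$ splits the $p$-cyclotomic spectrum $\THH(\Lambda)$, because a loop and its $p$th power have the same orientation character. Hence $\TC\simeq\TC_+\vee\TC_-$, compatibly with $\omega_0$. Let $s$ be the self-map which is $1$ on $\TC_+$ and $-1$ on $\TC_-$.

\begin{prop}\label{conjugate}
The involution $\omega_\xi$ is conjugate to $s\,\omega_0$ by an automorphism of $\TC$.
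\end{prop}

\begin{proof}
We may localize $\Lambda$ and all local systems at $p$, as this does not change $\TC$. For any ring spectrum $B$, reversal of the cyclic nerve gives a natural equivalence $\rho\colon\TC(B;p)\to\TC(B^{\op};p)$. By the definition of the dihedral nerve, the involution associated with an anti-involution $w$ is $\TC(w)\rho$. We also use Morita invariance: ring maps with equivalent base change functors induce homotopic maps on $\TC$ \cite{BM,BGT}.

Let $\lambda$ be a $p$-local spherical fibration of rank zero over $X$. The self-equivalence $\lambda\wedge-$ of the category of left $\Lambda$-modules is given by the bimodule $\Delta_!\lambda$, and it preserves the free module of rank one. So it is base change along an automorphism $t_\lambda$ of $\Lambda$ in the homotopy category of ring spectra. Put $\mu_\lambda=\TC(t_\lambda)$. Then $\mu_\lambda\mu_{\lambda'}=\mu_{\lambda\wedge\lambda'}$. We claim that
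\begin{equation}\label{relations}
\omega_\xi=\mu_\xi\,\omega_0,\qquad\omega_0\,\mu_\lambda=\mu_\lambda^{-1}\,\omega_0 .
\end{equation}
Base change along inversion $\iota\colon\Lambda^{\op}\to\Lambda$ is our identification of right with left modules. Base change along $w\colon A^{\op}\to A$ is $P\mapsto P\wedge_AA$, formed over the second left action. By Proposition \ref{module} and \eqref{tensorM}, this is $P\mapsto P\wedge\xi$, which gives the first relation.

For any ring automorphism, the base change functors on left and on right modules are given by mutually inverse bimodules. So base change along $t_\lambda^{\op}$ is given by $\Delta_!\lambda^{-1}$. Therefore $\iota\,t_\lambda^{\op}$ and $t_{\lambda^{-1}}\iota$ have equivalent base change functors. The second relation now follows from the naturality of $\rho$.

Let $\delta_0$ be the desuspended sphere bundle of the tautological line bundle over $BC_2$, and let $\delta$ be its pullback along $w_1\colon X\to BC_2$. The fibration $\xi\wedge\delta^{-1}$ is orientable. Oriented $p$-local spherical fibrations are classified by the infinite loop space $BSGL_1(\Sph_{(p)})$. Multiplication by $2$ is a self-equivalence of this space, because its homotopy groups are $\Z_{(p)}$-modules. Hence $\xi\simeq\lambda\wedge\delta\wedge\lambda$ for some $\lambda$. By \eqref{relations},
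\[
\omega_\xi=\mu_\lambda\mu_\delta\mu_\lambda\omega_0=\mu_\lambda(\mu_\delta\omega_0)\mu_\lambda^{-1}.
\]

It remains to prove that $\mu_\delta=s$. The automorphism $t_\delta$ is the composite
\[
\Lambda\xrightarrow{\ c\ }\Lambda\wedge\Sph[C_2]\xrightarrow{\ \id\wedge\chi\ }\Lambda ,
\]
where $c$ is induced by $(\id,w_1)\colon\Gamma\to\Gamma\times C_2$, and $\chi\colon\Sph[C_2]\to\Sph$ is the ring map given by the action on the fiber of $\delta_0$.

The space $LBC_2$ has two components. Collapsing each to a point is a $p$-adic equivalence of $p$-cyclotomic spectra $\THH(\Sph[C_2])\to\Sph\vee\Sph$. Thus $\THH(\chi)$ consists of two endomorphisms of the $p$-complete cyclotomic sphere, of degrees $1$ and $-1$. Homotopy classes of such endomorphisms form the group $\pi_0\TC(\Sph;p)^\wedge_p$ \cite{NS}. By the equivalence $\TC(\Sph;p)^\wedge_p\simeq(\Sph\vee\Sigma\mathbb{CP}^\infty_{-1})^\wedge_p$ of \cite{BHM}, this group is $\Z_p$, detected by the degree. So the two endomorphisms are $1$ and $-1$.

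Finally, $\THH$ is monoidal as a functor to cyclotomic spectra \cite[\S IV.2]{NS}. The map $\THH(c)$ sends $L_\pm X$ into its product with the corresponding component of $LBC_2$, and its projection to the first factor is the identity. Hence $\THH(t_\delta)$ is $\pm1$ on the summand $\Sigma^\infty(L_\pm X)_+$, as a map of $p$-complete cyclotomic spectra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A $G$-spectrum $E$ on which $2$ is invertible splits as
\[
E\simeq(\widetilde EG\wedge\Phi^GE)\vee(EG_+\wedge E).
\]
The second summand is determined by the two eigenspectra of $\omega$ on $E^e$. It therefore depends only on the conjugacy class of $\omega$ in the stable homotopy category. For $E=\TCR(A;p)^\wedge_p$, the first summand is given by Theorem \ref{geometric}.

By \cite[Theorems A and B]{Ho} and Remark \ref{untwisted}, the spectrum with involution $(\TC,\omega_0)$ underlies the $p$-completion of $P_+\vee P_-$, with $\TC_\pm$ corresponding to $P_\pm$. Here the homotopy limit in \cite[Theorem B]{Ho} is identified by means of the $\T$-transfer. We only need this to be a $p$-adic equivalence of underlying spectra, which is \cite[Lemma 4.4.9]{Ma}.

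Smashing with $S^{1-\sigma}$ preserves the underlying spectrum and changes the sign of the involution. The theorem now follows from Proposition \ref{conjugate}.
\end{proof}

\subsection{The prime 2}

\begin{proof}[Proof of Theorem \ref{thmC}]
Part (i) is contained in Theorem \ref{geometric}. For (ii), Theorem \ref{segal} shows that $T$ is $2$-adically cofree as a $D_{2^n}$-spectrum for every $n$. By Lemma \ref{closure}, each $G$-spectrum $T^{C_{2^n}}$ is $2$-adically cofree. The $G$-spectrum $\TCR(A;2)$ is obtained from these by homotopy limits, so it is $2$-adically cofree as well.

Applying $\Phi^G$ to the map $\TCR(A;2)\to F(EG_+,\TCR(A;2))$, we obtain a $2$-adic equivalence
\[
\Phi^G\TCR(A;2)\longrightarrow\TC(\Lambda;2)^{tG}.
\]
The spectrum $\TC(\Lambda;2)$ is bounded below, so its Tate construction is $2$-complete by \cite[Lemma I.2.9]{NS}. Part (i) identifies the source.
\end{proof}

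The next result shows that the splitting used in \cite{Ho} has no twisted analogue at the prime $2$. It applies, for instance, to every non-orientable $\xi$ over $\RP^{2k}$.

\begin{prop}\label{nosplit}
Suppose that some $g\in\pi_1X$ is conjugate to $g^{-1}$ and has $w_1(g)=-1$. Then $R\colon T^{C_2}\to T$ has no section in the $G$-stable homotopy category, even after $2$-completion.
\end{prop}

\begin{proof}
We use only the homotopy groups of the underlying spectra. The group $\pi_0T$ is free abelian on the conjugacy classes $[h]$ of $\pi_1X$. By \eqref{pizero}, the involution is $\omega[h]=w_1(h)[h^{-1}]$. In particular, $\omega[g]=-[g]$ and $\omega[g^2]=[g^2]$.

By the non-equivariant calculation of \cite{BHM}, the group $\pi_0T^{C_2}$ is the direct sum of the images of a section $S$ of $R$ and of the transfer $V$. These maps satisfy $RV=0$, $FV=2$ and $FS[h]=[h^2]$.

An equivariant section would give an element $y\in\pi_0T^{C_2}$ with $Ry=[g]$ and $\omega y=-y$. The first equation implies that $Fy=[g^2]+2x$ for some $x$, so the coefficient $k$ of $[g^2]$ in $Fy$ is odd. The second implies that $\omega Fy=-Fy$. Since $\omega$ permutes the basis up to sign and fixes $[g^2]$, we get $k=-k$, a contradiction. After $2$-completion the same argument applies with $k\in\Z_2$.
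\end{proof}

\begin{remark}\label{sharp}
The dimension hypothesis cannot be dropped from Theorem \ref{thmA} or Theorem \ref{thmC}(ii). Let $X=\RP^\infty$, let $\xi$ be trivial, and put $E=\Sigma^\infty_GX_+$. By Remark \ref{untwisted} and \cite[Theorem A]{Ho}, the constant loops give a map $E\to\TCR(A;2)$. Its composite with the projection to $T$ and evaluation at $1\in\T$ is the identity. So $E$ is a retract of both $T$ and $\TCR(A;2)$.

But $E$ is not $2$-adically cofree. Indeed, $\pi_{-1}E^G=0$, and every element of $\pi_0E^G$ comes from the base point of $X$. The action on $H_1(-;\mathbb{F}_2)$ defines a surjection $\pi_0E^{hG}=[\Sigma^\infty BG_+,\Sigma^\infty X_+]\to\mathbb{F}_2$, which vanishes on the image of $\pi_0E^G$. Hence $E^G/2\to E^{hG}/2$ is not surjective on $\pi_0$.
\end{remark}

\appendix
\section{Cofree equivariant spectra}

Let $K$ be a finite group and $p$ a prime. We call a $K$-spectrum $E$ \emph{$p$-adically cofree} if $F(\widetilde EK,E/p)$ is contractible. Equivalently, $E^H\to E^{hH}$ is a $p$-adic equivalence for every $H\leq K$.

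\begin{lemma}\label{closure}
The $p$-adically cofree spectra are closed under homotopy limits, suspensions, extensions and retracts. They are preserved by restriction to subgroups, by induction from subgroups, and by taking fixed points for a normal subgroup.
\end{lemma}

\begin{proof}
The closure properties and the statement about restriction follow from the definition. Induction agrees with coinduction, and $F(\widetilde EK,-)$ takes the coinduction of an $H$-spectrum $E$ to the coinduction of $F(\widetilde EH,E)$. If $C\leq K$ is normal and $E/p\simeq F(EK_+,E/p)$, then
\[
F\big(\widetilde E(K/C),E^C/p\big)\simeq F\big(\widetilde E(K/C)\wedge EK_+,E/p\big)^C .
\]
This is contractible because the underlying space of $\widetilde E(K/C)$ is.
\end{proof}

We use the Segal conjecture in the following form.

\begin{theorem}[Carlsson \cite{Ca84}]\label{carlsson}
If $K$ is a finite $p$-group, then the $K$-equivariant sphere spectrum is $p$-adically cofree.
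\end{theorem}

We need its extension to infinite wedges. For $K=C_p$, such extensions can be found in \cite{Yu,BS}. We include the short argument for general $K$.

\begin{lemma}\label{wedge}
If $K$ is a finite $p$-group and $Z$ is any $K$-set, then $\Sigma^\infty_KZ_+$ is $p$-adically cofree.
\end{lemma}

\begin{proof}
There are only finitely many orbit types. By Lemma \ref{closure}, it therefore suffices to treat the case where $K$ acts trivially on $Z$. Choose a model of $\widetilde EK$ with finite skeleta $E_k$. For $H\leq K$ and $i\in\Z$, consider the tower of groups
\[
B_k=\pi_i^HF(E_k,\Sph/p).
\]
These groups are finite, since the equivariant stable stems are finitely generated. Their limit is zero, by Theorem \ref{carlsson} and the Milnor sequence. A tower of finite groups with zero limit is pro-zero: for each $k$, the map $B_l\to B_k$ vanishes for some $l\geq k$.

As $E_k$ is finite, the corresponding tower for $\Sigma^\infty_KZ_+$ is $\bigoplus_ZB_k$. It is again pro-zero, so both its limit and its $\lim^1$ vanish. The Milnor sequence shows that $F(\widetilde EK,\Sigma^\infty_KZ_+/p)$ is contractible.
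\end{proof}

\end{document}
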